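\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OP}{\mathcal{OP}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\coinv}{\mathrm{coinv}}
\newcommand{\initial}{\mathrm{in}}
\newcommand{\lab}{\mathrm{label}}
\newcommand{\code}{\mathtt{code}}
\newcommand{\maxcode}{\mathtt{maxcode}}

\begin{document}

\title[A short proof of the harmonic basis theorem]
{A short proof of the harmonic basis theorem for generalized coinvariant algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

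\begin{abstract}
Let $\lambda$ be a partition of size at most $n$. Rhoades, Yu, and Zhao proved that
the harmonic space of Griffin's ring $R_{n,\lambda}$ is generated under
differentiation by products of Vandermonde determinants and variable powers, and
they found a basis of this space indexed by ordered set partitions. We give a short,
self-contained proof of their theorem. Harmonicity is rewritten as divisibility by
powers of an auxiliary variable $t$, after which one congruence drives an induction
on $n$. Griffin's monomial basis theorem and the bijectivity of the coinversion code,
both of which are inputs to the original proof, become corollaries.
\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

Griffin \cite{Griffin} attached a quotient of $\QQ[\xx_n] := \QQ[x_1,\dots,x_n]$ to
every partition of size at most $n$. Fix $s \geq 1$ and $0 \leq k \leq n$, and let
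$\lambda = (\lambda_1 \geq \cdots \geq \lambda_s \geq 0)$ be a partition of $k$, with
zero parts allowed. Write $\lambda'$ for its conjugate and put
\begin{equation}
p_m(\lambda) := \lambda'_{m+1} + \lambda'_{m+2} + \cdots \qquad (m \geq 0).
\end{equation}
For $S \subseteq [n] := \{1,\dots,n\}$, the symbol $e_d(S)$ stands for the sum of the
squarefree monomials of degree $d \geq 0$ in the variables indexed by $S$.

\begin{defn} (Griffin \cite{Griffin})
The ideal $I_{n,\lambda} \subseteq \QQ[\xx_n]$ is generated by $x_1^s,\dots,x_n^s$ and
by all $e_d(S)$ with $S \subseteq [n]$ and $d > |S| - p_{n-|S|}(\lambda)$. We set
$R_{n,\lambda} := \QQ[\xx_n]/I_{n,\lambda}$.
\end{defn}

Three older families are special cases.
\begin{itemize}
\item The choice $\lambda = (1^n)$ gives the coinvariant ring of the symmetric group.
\item The choice $k = n$ gives the cohomology rings of Springer fibers, as presented
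by Tanisaki \cite{Tanisaki} and analyzed by Garsia and Procesi \cite{GP}.
\item The choice $\lambda = (1^k,0^{s-k})$ gives the rings of Haglund, Rhoades, and
Shimozono \cite{HRS}.
\end{itemize}
In general, $R_{n,\lambda}$ is the cohomology ring of a $\Delta$-Springer variety of
Griffin, Levinson, and Woo \cite{GLW}. Yu \cite{Yu} constructed a Gr\"obner basis of
$I_{n,\lambda}$, and Chou and Hanada \cite{CH} found a descent basis of $R_{n,\lambda}$.

Write $\partial_i := \partial/\partial x_i$ and
$h \odot f := h(\partial_1,\dots,\partial_n) f$. The constant term
$\langle h,f \rangle$ of $h \odot f$ is an inner product on $\QQ[\xx_n]$ under which
distinct monomials are orthogonal. The {\em harmonic space} of $I_{n,\lambda}$ is
\begin{equation}
V_{n,\lambda} := I_{n,\lambda}^{\perp}
= \{ f \in \QQ[\xx_n] \,:\, h \odot f = 0
\text{ for every generator $h$ of $I_{n,\lambda}$} \},
\end{equation}
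where the two descriptions agree because
$\langle gh,f \rangle = \langle g, h \odot f \rangle$. This space is closed under
differentiation. As $I_{n,\lambda}$ is homogeneous, we have
$\QQ[\xx_n] = V_{n,\lambda} \oplus I_{n,\lambda}$, so a basis of $V_{n,\lambda}$ yields
a basis of $R_{n,\lambda}$, called a {\em harmonic basis}.

For $\lambda = (1^n)$, the space $V_{n,\lambda}$ is spanned by the derivatives of the
Vandermonde determinant \cite{Steinberg}. N.~Bergeron and Garsia \cite{BG} treated the
case $k = n$. For the general case, Rhoades, Yu, and Zhao \cite{RYZ} attached a
polynomial $\delta_T$ to each tableau $T \in \Inj(\lambda,\leq n)$, and a derivative
$\delta_\sigma$ of one of these polynomials to each ordered set partition
$\sigma \in \OP_{n,\lambda}$. The definitions are recalled in
\eqref{delta-T} and \eqref{delta-sigma}. Our purpose is to reprove their main result.

\begin{theorem} (Rhoades-Yu-Zhao \cite[Thms. 4.7 and 4.8]{RYZ})
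\label{main-theorem}
Let $k \leq n$ and let $\lambda = (\lambda_1 \geq \cdots \geq \lambda_s \geq 0)$ be a
partition of $k$. The polynomials $\delta_\sigma$ for $\sigma \in \OP_{n,\lambda}$ form
a basis of $V_{n,\lambda}$, and hence a harmonic basis of $R_{n,\lambda}$. The
polynomials $\delta_T$ for $T \in \Inj(\lambda,\leq n)$ generate $V_{n,\lambda}$ as a
$\QQ[\xx_n]$-module under $\odot$.
\end{theorem}

The proof in \cite{RYZ} is a dimension count with three substantial ingredients. We use
none of them.
\begin{itemize}
\item The harmonicity of $\delta_T$ is proved there by a sign-reversing involution on
dotted staircases. Here it is read off from a factorization of the operator
$\prod_{i \in S}(t-\partial_i)$ (Lemma~\ref{delta-is-harmonic}).
\item The dimension of $V_{n,\lambda}$ is taken there from Griffin's monomial basis
theorem, whose proof combines a straightening algorithm with the degeneration of a
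finite set of points. Here spanning follows from a congruence modulo a power of $t$
(Lemma~\ref{top-coefficient}).
\item Griffin's monomials are matched there with $\OP_{n,\lambda}$ by an insertion
algorithm, which is well defined thanks to his recursion for shuffles of staircases.
Here the parts of $\lambda$ are left unsorted during the induction, so that the
induction produces an ordered set partition directly (Lemma~\ref{leading-is-code}).
\end{itemize}
The matching and Griffin's theorem then follow in a few lines each
(Corollaries~\ref{leading-terms} and~\ref{monomial-basis}).

Several ideas below are borrowed. The codes, the labels, and the use of leading
monomials to prove linear independence come from \cite{RYZ}. Removing one variable at a
time is the method of Garsia-Procesi \cite{GP} and Griffin \cite{Griffin}. Its harmonic
form, our Lemma~\ref{top-coefficient}, is stated for partitions inside the proof of
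\cite[Thm. 4.12]{RYZ}, where it is combined with the shuffle recursion to recover the
upper bound on $\dim V_{n,\lambda}$; see Remark~\ref{comparison}. The link between the
relations $e_d(S)$ and divisibility of polynomials in $t$ goes back to
\cite{Tanisaki, GP}. What we contribute are the proofs of
Lemmas~\ref{delta-is-harmonic} and~\ref{top-coefficient} and the arrangement of the
induction.

In {\bf Section~\ref{Background}} we fix notation. In {\bf Section~\ref{Coinversion}} we
recall the coinversion code and see what happens to it when the entry $1$ is erased. In
{\bf Section~\ref{Harmonic}} we prove Theorem~\ref{main-theorem} and its corollaries.
{\bf Section~\ref{Conclusion}} records a consequence for Gr\"obner bases.

\section{Background}
\label{Background}

\subsection{Compositions and ordered set partitions}
A {\em composition} is any sequence $\alpha = (\alpha_1,\dots,\alpha_s)$ of $s$
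nonnegative integers. Extending the notation for partitions, we put
\begin{equation}
\alpha'_r := |\{ q \,:\, \alpha_q \geq r \}| \qquad \text{and} \qquad
p_m(\alpha) := \sum_{r > m} \alpha'_r = \sum_{q=1}^s \max(\alpha_q - m, 0).
\end{equation}
Let $\alpha^{(j)}$ be the result of replacing $\alpha_j$ by $\max(\alpha_j-1,0)$. The
definitions of $I_{n,\alpha}$ and $V_{n,\alpha}$ carry over word for word to all
$n \geq 0$ and all compositions $\alpha$. As in \cite{Yu}, we let the sum of the parts
exceed $n$.

The set $\OP_{n,\alpha}$ consists of the sequences $\sigma = (B_1 \mid \cdots \mid B_s)$
of disjoint, possibly empty, {\em blocks} with union $[n]$ and $|B_q| \geq \alpha_q$ for
all $q$. The $\alpha_q$ smallest entries of $B_q$, in increasing order, are said to lie
in {\em rows} $\alpha_q, \alpha_q-1,\dots,1$. The other entries of $B_q$ are
{\em floating}. For instance, take $\alpha = (2,2,1,0)$ and
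$\sigma = (2,5 \mid 1,3,6 \mid 4 \mid 7)$:
\begin{equation}
\label{example-sigma}
\begin{array}{r|cccc}
 & B_1 & B_2 & B_3 & B_4 \\ \hline
\text{floating} & & 6 & & 7 \\
\text{row 1} & 5 & 3 & 4 & \\
\text{row 2} & 2 & 1 & &
\end{array}
\end{equation}

\subsection{Leading monomials}
Write $x^a := x_1^{a_1} \cdots x_n^{a_n}$, and compare exponent sequences componentwise.
For $f \neq 0$, let $\initial(f)$ be the largest monomial of $f$ in the lexicographical
order with $x_1 > \cdots > x_n$. This is a well-order. Applying $x^b \odot {}$ to a
monomial $x^u$ gives a nonzero multiple of $x^{u-b}$ if $b \leq u$, and zero otherwise.
Since subtracting $b$ preserves lexicographical comparisons,
\begin{equation}
\label{derivative-leading}
\initial(f) = x^a \text{ and } 0 \leq c \leq a
\quad \Longrightarrow \quad \initial(x^{a-c} \odot f) = x^c.
\end{equation}

\section{Coinversion codes for $\OP_{n,\alpha}$}
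\label{Coinversion}

Following \cite{RYZ}, we attach two sequences $\code(\sigma) = (c_1,\dots,c_n)$ and
$\maxcode(\sigma) = (a_1,\dots,a_n)$ to $\sigma \in \OP_{n,\alpha}$. Suppose that
$i \in B_j$.
\begin{itemize}
\item If $i$ lies in row $r$, then $c_i$ counts the entries larger than $i$ which lie in
row $r$ of a later block or in row $r+1$ of an earlier block, and $a_i$ counts all
entries larger than $i$ in row $r$.
\item If $i$ is floating, then $c_i$ is $j-1$ plus the number of entries larger than $i$
in row $1$ of a later block, and $a_i = s-1$.
\end{itemize}
The sum $c_1 + \cdots + c_n$ is denoted $\coinv(\sigma)$. The example
\eqref{example-sigma} has $\code(\sigma) = (0,0,1,0,0,1,3)$ and
$\maxcode(\sigma) = (1,0,2,1,0,3,3)$.

List the indices $q \in [s]$ in weakly decreasing order of $\alpha_q$. Among equal
positive parts put the larger index first, and among zero parts put the smaller index
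first. Let $\lab_\alpha(j)$ be the number of indices listed before $j$, so that
$\lab_\alpha$ is a bijection $[s] \to \{0,1,\dots,s-1\}$.

Erasing the entry $1$ and lowering the other entries by one gives a bijection
\begin{equation}
\label{erase}
\{ \sigma \in \OP_{n,\alpha} \,:\, 1 \in B_j \} \longrightarrow \OP_{n-1,\alpha^{(j)}},
\qquad \sigma \mapsto \bar\sigma,
\end{equation}
under which every surviving entry keeps its block and its row (or stays floating).

\begin{lemma}
\label{code-lemma}
If $\sigma \in \OP_{n,\alpha}$ has $1 \in B_j$, then
\begin{equation}
\label{code-recursion}
\code(\sigma) = (\lab_\alpha(j), \, \code(\bar\sigma)).
\end{equation}
Moreover, the map $\code$ is injective on $\OP_{n,\alpha}$ and satisfies
$\code(\sigma) \leq \maxcode(\sigma)$.
\end{lemma}

\begin{proof}
The numbers $c_i$ and $a_i$ depend only on the positions of the entries $\geq i$, so
$\code(\bar\sigma) = (c_2,\dots,c_n)$ and $\maxcode(\bar\sigma) = (a_2,\dots,a_n)$. The
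entry $1$ lies in row $\alpha_j$, or floats if $\alpha_j = 0$. The block $B_q$ meets row
$r$ exactly when $\alpha_q \geq r$. Therefore
\begin{equation*}
c_1 = \begin{cases}
|\{ q > j : \alpha_q \geq \alpha_j \}| + |\{ q < j : \alpha_q > \alpha_j \}|
 & \text{if $\alpha_j > 0$,} \\
|\{ q > j : \alpha_q > 0 \}| + (j-1) & \text{if $\alpha_j = 0$.}
\end{cases}
\end{equation*}
In both cases
$c_1 = \lab_\alpha(j) \leq |\{ q \neq j : \alpha_q \geq \alpha_j \}| = a_1$. This proves
\eqref{code-recursion}. Since $c_1$ determines $j$, the other two assertions follow by
induction on $n$.
\end{proof}

\section{The harmonic space $V_{n,\lambda}$}
\label{Harmonic}

\subsection{Harmonicity as divisibility}
Let $t$ be a new variable. For $S \subseteq [n]$, define an operator on $\QQ[\xx_n][t]$ by
\begin{equation}
D_S := \prod_{i \in S} (t - \partial_i), \qquad \text{so that} \qquad
D_S f = \sum_{d=0}^{|S|} (-1)^d \, t^{|S|-d} \, (e_d(S) \odot f).
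\end{equation}
For $f \in \QQ[\xx_n]$, the power $t^p$ divides $D_S f$ exactly when $e_d(S) \odot f = 0$
for all $d > |S| - p$. So the definition of $V_{n,\alpha}$ may be restated as follows.

\begin{observation}
\label{criterion}
A polynomial $f \in \QQ[\xx_n]$ lies in $V_{n,\alpha}$ if and only if it has degree less
than $s$ in each variable and $t^{p_{n-|S|}(\alpha)}$ divides $D_S f$ for every
$S \subseteq [n]$.
\end{observation}

\subsection{Injective tableaux and their polynomials}
An element $T$ of $\Inj(\lambda,\leq n)$ is a filling of the Young diagram of $\lambda$
by distinct elements of $[n]$ which increase down columns. It amounts to a sequence of
disjoint {\em columns} $C_1,\dots,C_{\lambda_1} \subseteq [n]$ with $|C_r| = \lambda'_r$.
Put
\begin{equation}
\label{delta-T}
\delta_T := \delta_{C_1} \cdots \delta_{C_{\lambda_1}} \cdot
\prod_{i \in [n] \text{ not in } T} x_i^{s-1},
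\qquad \text{where} \qquad
\delta_C := \prod_{\substack{i, i' \in C \\ i < i'}} (x_i - x_{i'}).
\end{equation}

\begin{lemma}
\label{delta-is-harmonic}
We have $\delta_T \in V_{n,\lambda}$ for every $T \in \Inj(\lambda,\leq n)$.
\end{lemma}

\begin{proof}
Columns have at most $s$ entries, so $\delta_T$ has degree less than $s$ in each
variable. If $C$ is a column and $d \geq 1$, then $e_d(C) \odot \delta_C$ is alternating
in the variables indexed by $C$. It is thus a multiple of $\delta_C$ of lower degree,
that is, zero. The other factors of $\delta_T$ do not involve these variables, so
$D_C \delta_T = t^{|C|} \delta_T$.

Now let $S \subseteq [n]$ and $m = n - |S|$. Each column $C \subseteq S$ gives a factor
$D_C$ of $D_S$, and so contributes a factor $t^{|C|}$ to $D_S \delta_T$. At most $m$
columns fail to lie in $S$, so those which do have total size at least
$\lambda'_{m+1} + \lambda'_{m+2} + \cdots = p_m(\lambda)$. Apply
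Observation~\ref{criterion}.
\end{proof}

For $\sigma \in \OP_{n,\lambda}$, let $T(\sigma) \in \Inj(\lambda,\leq n)$ have row $r$
of $\sigma$ as its column $C_r$. By Lemma~\ref{code-lemma} we may define
\begin{equation}
\label{delta-sigma}
\delta_\sigma := x^{\maxcode(\sigma) - \code(\sigma)} \odot \delta_{T(\sigma)}.
\end{equation}
Multiplying the leading monomials of the factors in \eqref{delta-T} gives
$\initial(\delta_{T(\sigma)}) = x^{\maxcode(\sigma)}$. Hence
Lemma~\ref{delta-is-harmonic} and \eqref{derivative-leading} show that
\begin{equation}
\label{delta-sigma-leading}
\delta_\sigma \in V_{n,\lambda} \qquad \text{and} \qquad
\initial(\delta_\sigma) = x^{\code(\sigma)}.
\end{equation}

\subsection{A basis and a generating set for $V_{n,\lambda}$}
The next lemma is the heart of the proof.

\begin{lemma}
\label{top-coefficient}
Let $n \geq 1$ and let $f \in V_{n,\alpha}$ be nonzero, of degree $c$ in $x_1$. Since
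$c < s$, there is a unique $j$ with $\lab_\alpha(j) = c$. The polynomial
$g := \partial_1^c f$ lies in the space $V_{n-1,\alpha^{(j)}}$, formed in the variables
$x_2,\dots,x_n$.
\end{lemma}

\begin{proof}
The polynomial $g$ is free of $x_1$ and has degree less than $s$ in each variable. Fix
$S \subseteq \{2,\dots,n\}$ and put $m := n-1-|S|$. We must show that
$t^{p_m(\alpha^{(j)})}$ divides $D_S g$.

Let $F := D_S f$ and $p := p_m(\alpha)$. Observation~\ref{criterion}, applied to $S$ and
to $S \cup \{1\}$, says that
\begin{equation*}
t^{p_{m+1}(\alpha)} \text{ divides } F \qquad \text{and} \qquad
\partial_1 F \equiv t F \pmod{t^p}.
\end{equation*}
Differentiate this congruence repeatedly with respect to $x_1$. As
$\partial_1^c F = D_S g$ and $\partial_1^{c+1} F = 0$, we get
\begin{equation}
\label{two-congruences}
D_S g \equiv t^c F \qquad \text{and} \qquad t \, D_S g \equiv 0 \pmod{t^p}.
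\end{equation}
If $\alpha_j > m$, then $p_m(\alpha^{(j)}) = p-1$, and the second congruence is what we
need. If $\alpha_j \leq m$, then $p_m(\alpha^{(j)}) = p$. In this case every $q$ with
$\alpha_q > m$ is listed before $j$, so $c \geq \alpha'_{m+1} = p - p_{m+1}(\alpha)$.
Thus $t^p$ divides $t^c F$, and by the first congruence it divides $D_S g$.
\end{proof}

\begin{lemma}
\label{leading-is-code}
Every nonzero $f \in V_{n,\alpha}$ has $\initial(f) = x^{\code(\sigma)}$ for some
$\sigma \in \OP_{n,\alpha}$.
\end{lemma}

\begin{proof}
We induct on $n$. If $n = 0$, then $t^{p_0(\alpha)}$ divides the nonzero constant
$D_\varnothing f = f$. So $\alpha = (0,\dots,0)$, and
$\sigma = (\varnothing \mid \cdots \mid \varnothing)$ works.

If $n \geq 1$, take $c$, $j$, and $g$ as in Lemma~\ref{top-coefficient}. Then $g \neq 0$
and $\initial(f) = x_1^c \cdot \initial(g)$. By induction, the exponent sequence of
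$\initial(g)$ is the code of an element of $\OP_{n-1,\alpha^{(j)}}$. By \eqref{erase},
this element is $\bar\sigma$ for some $\sigma \in \OP_{n,\alpha}$ with $1 \in B_j$. Now
\eqref{code-recursion} gives $\initial(f) = x^{\code(\sigma)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-theorem}]
By \eqref{delta-sigma-leading} and Lemma~\ref{code-lemma}, the $\delta_\sigma$ lie in
$V_{n,\lambda}$ and have distinct leading monomials, so they are linearly independent.
By Lemma~\ref{leading-is-code}, the leading term of any nonzero $f \in V_{n,\lambda}$ can
be cancelled by subtracting a multiple of some $\delta_\sigma$. Repeating this reaches
zero in finitely many steps, so the $\delta_\sigma$ span $V_{n,\lambda}$. Finally, the
module generated by the $\delta_T$ lies in $V_{n,\lambda}$ by
Lemma~\ref{delta-is-harmonic} and contains every $\delta_\sigma$, so it equals
$V_{n,\lambda}$.
\end{proof}

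For example, here is the basis for $n = 3$ and $\lambda = (1,1)$.
\begin{equation*}
\begin{array}{c|cccccc}
\sigma & (23 \mid 1) & (2 \mid 13) & (3 \mid 12) & (13 \mid 2) & (1 \mid 23) & (12 \mid 3) \\ \hline
\code(\sigma) & 000 & 001 & 010 & 100 & 101 & 110 \\
\delta_\sigma & 1 & x_3 & x_2 & x_1 - x_2 & (x_1-x_2)x_3 & (x_1-x_3)x_2
\end{array}
\end{equation*}

\begin{remark}
\label{comparison}
In the April 2020 version of \cite{RYZ}, the partition case of
Lemma~\ref{top-coefficient} is argued one generator $e_d(S)$ at a time, by descending
induction on $d$. That argument uses $e_{d+1}(S) \odot f = 0$, whereas its inductive
hypothesis gives only $e_{d+1}(S) \odot g = 0$. The former can fail: for
$\lambda = (1,1,1)$, $f = \delta_{\{1,2,3\}}$, $S = \{2,3\}$, and $d = 1$, we have
$e_2(S) \odot f = 2(x_2-x_3)$. The congruences \eqref{two-congruences} handle all $d$ at
once and avoid this step. The proof of Theorem~\ref{main-theorem} in \cite{RYZ} does not
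depend on it.
\end{remark}

\subsection{Leading terms and Griffin's basis}
Consider the interleavings ({\em shuffles}) of the staircases $(\lambda'_r-1,\dots,1,0)$
for $1 \leq r \leq \lambda_1$ together with $n-k$ copies of $s-1$. Let $\CCC_{n,\lambda}$
be the set of nonnegative integer sequences which are componentwise at most some such
shuffle. By \eqref{delta-T}, the shuffles are exactly the exponent sequences of the
monomials $\initial(\delta_T)$: the column $C_r$ is the set of positions of the $r^{th}$
staircase.

\begin{corollary} (Rhoades-Yu-Zhao \cite[Thms. 3.6 and 4.12]{RYZ})
\label{leading-terms}
The map $\code$ is a bijection $\OP_{n,\lambda} \to \CCC_{n,\lambda}$, and
$\CCC_{n,\lambda}$ equals the set $L$ of exponent sequences of leading monomials of
nonzero elements of $V_{n,\lambda}$.
\end{corollary}

\begin{proof}
We have
$\code(\OP_{n,\lambda}) \subseteq \CCC_{n,\lambda} \subseteq L \subseteq
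\code(\OP_{n,\lambda})$. The first inclusion and the injectivity of $\code$ come from
Lemma~\ref{code-lemma}. The second comes from Lemma~\ref{delta-is-harmonic} and
\eqref{derivative-leading}, and the third is Lemma~\ref{leading-is-code}.
\end{proof}

\begin{corollary} (Griffin \cite{Griffin}; Rhoades-Yu-Zhao \cite[Cor. 4.9]{RYZ})
\label{monomial-basis}
The monomials $x^c$ for $c \in \CCC_{n,\lambda}$ descend to a basis of $R_{n,\lambda}$.
The Hilbert series of $R_{n,\lambda}$ is
$\sum_{\sigma \in \OP_{n,\lambda}} q^{\coinv(\sigma)}$.
\end{corollary}

\begin{proof}
The inner product induces a perfect pairing of $R_{n,\lambda}$ with $V_{n,\lambda}$.
Order $\OP_{n,\lambda}$ lexicographically by codes. By \eqref{delta-sigma-leading}, the
matrix $\langle x^{\code(\tau)}, \delta_\sigma \rangle$ is triangular with nonzero
diagonal. Since the $\delta_\sigma$ are a basis of $V_{n,\lambda}$, the
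$x^{\code(\tau)}$ descend to a basis of $R_{n,\lambda}$. Apply
Corollary~\ref{leading-terms} and take degrees.
\end{proof}

\section{Conclusion}
\label{Conclusion}

We have obtained the harmonic basis of $R_{n,\lambda}$ first and the monomial basis from
it. Harmonic polynomials also give information about Gr\"obner bases. Yu \cite{Yu} showed
that Griffin's monomials are the standard monomials of $I_{n,\lambda}$ for the graded
reverse lexicographical order with $x_1 \prec \cdots \prec x_n$. He conjectured that the
lexicographical order with $x_1 \prec \cdots \prec x_n$ has the same reduced Gr\"obner
basis. For the ideals considered here, where $s$ is finite, this follows from the
statements of Lemma~\ref{delta-is-harmonic} and Corollary~\ref{monomial-basis}.

\begin{corollary}
For every monomial order $\prec$ with $x_1 \prec \cdots \prec x_n$, the standard
monomials of $I_{n,\lambda}$ are the $x^c$ with $c \in \CCC_{n,\lambda}$. All such orders
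give the same reduced Gr\"obner basis.
\end{corollary}

\begin{proof}
Given $c \in \CCC_{n,\lambda}$, choose $T$ with $\initial(\delta_T) = x^a$ and
$c \leq a$. By \eqref{delta-T}, the monomial $x^a$ is the $\prec$-smallest one in
$\delta_T$. If $x^c$ were the $\prec$-largest monomial of some $h \in I_{n,\lambda}$,
then $x^{a-c}h$ and $\delta_T$ would share exactly one monomial. Their inner product
would be nonzero, contradicting Lemma~\ref{delta-is-harmonic}. So every such $x^c$ is
standard. Standard monomials are linearly independent in $R_{n,\lambda}$, so by
Corollary~\ref{monomial-basis} there are no others. The reduced Gr\"obner basis consists
of the minimal nonstandard monomials minus their expansions in standard monomials, so it
does not depend on $\prec$.
\end{proof}

This does not describe that Gr\"obner basis explicitly, a problem also posed in \cite{Yu}.

\end{document}
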